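\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\rob}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdr}{\mathrm{pdR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\regu}{\mathrm{reg}}
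\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\phigamma}{(\varphi,\Gamma_K)}
\newcommand{\invt}{[\tfrac1t]}
\newcommand{\Xtri}{X_{\tri}(\overline r)}
\newcommand{\Ureg}{U_{\tri}^{\regu}}

\title{A Short Proof of the Local Companion Points Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qian \cite{Qian} determined the points of the trianguline variety that have generic parameter and lie over a given Galois representation with regular Hodge--Tate--Sen weights. We give a short proof of this theorem, under a weaker genericity assumption. It rests on a criterion that needs neither regularity nor genericity: membership in the trianguline variety is detected by the absence of polynomial relations among the weights of certain Artinian deformations.
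\end{abstract}

\maketitle

\section{Introduction}

A Galois representation that occurs on an eigenvariety may occur there at several points with different weights. These are called companion points. Breuil \cite{Breuil} and Hansen \cite{Hansen} conjectured a list of them in terms of $p$-adic Hodge theory. The same question can be asked about the trianguline variety, the local counterpart of an eigenvariety, and there it was answered by Qian \cite{Qian}. This paper gives a simpler proof of Qian's theorem.

Let $K$ and $L$ be finite extensions of $\Q_p$, and let $\overline r$ be a continuous $n$-dimensional representation of $G_K$ over the residue field of $L$. Write $\fX$ for the rigid generic fiber of its framed deformation ring, and $\cT$ for the rigid space of continuous characters of $K^\times$.

\begin{definition}[{\cite[\S2.2]{BHS17}}]
Let $\Ureg\subset\fX\times\cT^n$ be the set of points $(r,\delta)$ such that $D_\rig(r)$ has a triangulation with parameter $\delta=(\delta_1,\dots,\delta_n)$, and $\delta_i\delta_j^{-1}\in\cT_\regu$ for $i\neq j$. The \emph{trianguline variety} $\Xtri$ is its reduced Zariski closure.
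\end{definition}

For the moment, suppose that $r$ has distinct integral weights $h_{\tau,1}<\dots<h_{\tau,n}$ at each embedding $\tau:K\to L$. A triangulation of $D_\rig(r)$ induces a complete flag on $D_\pdr(r)$. The Hodge filtration gives a second one, and Fontaine's nilpotent operator preserves both. This is a point $x$ of $X=\widetilde{\mathfrak g}\times_{\mathfrak g}\widetilde{\mathfrak g}$, where $\widetilde{\mathfrak g}$ is the Grothendieck--Springer resolution of $\mathfrak g=\prod_\tau\mathfrak{gl}_n$. The irreducible components $X_w$ of $X$ are indexed by tuples of permutations $w=(w_\tau)$, and we put $\cS(x)=\{w: x\in X_w\}$. Our genericity assumption on $\delta$ is
\begin{equation}\tag{$*$}\label{gen}
\epsilon\,\delta_i\delta_j^{-1}\ \text{is not algebraic whenever } i>j .
\end{equation}

\begin{theorem}\label{introthm}
Let $z=(r,\delta)\in\fX(L)\times\cT^n(L)$, with $r$ as above and $\delta$ satisfying \eqref{gen}. For $L$ large enough, $z$ lies on $\Xtri$ if and only if $D_\rig(r)$ has a triangulation, with parameter $\delta'$ and associated point $x$, such that for some $w\in\cS(x)$
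\[
\delta_i=\delta_i'\prod_\tau x_\tau^{\,h_{\tau,w_\tau(i)}-\wt_\tau(\delta'_i)}\qquad(1\le i\le n).
\]
\end{theorem}

Theorem \ref{main} below allows arbitrary regular weights and contains Qian's main theorem \cite[Theorem 4.13]{Qian}. That theorem assumes $\delta\in\cT_1^n$. This means that for distinct subsets $S,S'\subset\{1,\dots,n\}$ of equal size, neither $\eta=\prod_{i\in S}\delta_i\prod_{j\in S'}\delta_j^{-1}$ nor $\epsilon\eta$ is algebraic. The case of singletons already implies \eqref{gen}. The conjecture displayed in the introduction of \cite{Qian} omits the assumption on $\delta$. In that generality we prove the ``only if'' part. The ``if'' part is proved, both here and in \cite{Qian}, only with a genericity assumption.

For generic parameters, Breuil, Hellmann and Schraen \cite{BHS} had proved the crystalline case, and also the ``only if'' part for integral weights. For the latter they showed that $X_w$ is a local model of $\Xtri$. Wu \cite{Wu} treated crystalline representations with non-regular weights, and Conti, Moakher and Quast \cite{CMQ} extended the local model to reductive groups. Qian extends it to non-integral weights, constructs a moduli space $M_c$ of flags, and computes the completed local rings of $M_c$. This yields a component of maximal dimension through $z$, and further dimension estimates show that $\Ureg$ is dense in it.

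Our proof keeps track only of weights. In Section \ref{criterion} we consider the Artinian deformations of $z$ that are trianguline after inverting $t$ and have the expected Sen polynomials. We show that $z\in\Xtri$ exactly when their weights satisfy no polynomial relation. In Section \ref{deformations} we observe that the condition $x\in X_w$ has the same form, with the eigenvalues of deformations of $x$ in place of weights. We then show that the two deformation problems produce the same tuples of numbers, up to translation. The theorem follows in Section \ref{laproof}. We need no moduli space of triangulations, no description of a completed local ring, and no dimension count.

Several ingredients are borrowed. Recovering a triangulation from eigenvectors in exterior powers is a method that grew out of Kisin's finite slope subspace \cite{Kis03}; see \cite{BC,NakZ,Liu,KPX}. From \cite{Qian} we take the idea of testing an auxiliary analytic subspace on Artinian rings, the use of a Baire-type lemma, and the decomposition by weights modulo $\Z$. The recognition of $X_w$ by eigenvalues comes from \cite[\S2.5]{BHS}. The lifting argument of \S\ref{lifting} is a reduced form of \cite[\S3.4]{BHS} and \cite[\S3.2]{Qian}. The new point is Proposition \ref{crit}, which makes this reduced form sufficient.

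\subsection*{Notations and Conventions}
We assume that the set $\Sigma$ of embeddings $K\to L$ has $[K:\Q_p]$ elements. We write $x_\tau$ for $\tau\in\Sigma$ viewed as a character of $K^\times$. The \emph{algebraic} characters are the $x^{\mathbf k}=\prod_\tau x_\tau^{k_\tau}$ with $\mathbf k\in\Z^\Sigma$, and $\wt_\tau(x^{\mathbf k})=k_\tau$. The cyclotomic character $\epsilon$ has weight $1$. The space $\cT_\regu$ is obtained from $\cT$ by removing all $x^{-\mathbf k}$ and $\epsilon x^{\mathbf k}$ with $\mathbf k\ge0$.

Let $\cC_L$ be the category of local Artinian $L$-algebras $(A,\fm)$ with residue field $L$. Deformations of $r\in\fX(L)$ to $GL_n(A)$ are the same as $A$-points of $\fX$ lifting $r$ \cite[\S2.3]{Kis09}. We write $\rob_A$ for the Robba ring of $K$ with coefficients in $A$, and $H^i$ for $\phigamma$-cohomology. For $A\in\cC_L$, a $\phigamma$-module over $\rob_A\invt$ is required to be finite free, and to be of the form $D\invt$ for a $\phigamma$-module $D$ over $\rob_L$. Its cohomology is $\varinjlim_kH^i(t^{-k}D)$. A triangulation of it with parameter $\delta$ is an increasing filtration with graded pieces $\rob_A(\delta_i)\invt$.

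The standard results we quote are labelled (F1)--(F9). The first two are used throughout.

\begin{itemize}
\item[(F1)] \cite[\S6.2]{KPX} Every $\phigamma$-module of rank one over $\rob_L$ is some $\rob_L(\eta)$. Its $H^0$ vanishes unless $\eta=x^{-\mathbf k}$, and its $H^2$ vanishes unless $\eta=\epsilon x^{\mathbf k}$, with $\mathbf k\ge0$. Also $\rob_L(\eta)\invt\cong\rob_L(\eta')\invt$ if and only if $\eta'\eta^{-1}$ is algebraic. By saturation, a nonzero map $\rob_L(\eta)\to D\invt$ yields a saturated submodule $\rob_L(\eta x^{\mathbf k})\subset D$ with $\mathbf k\in\Z^\Sigma$. Likewise, triangulations of $D$ and of $D\invt$ correspond, and their parameters agree up to algebraic characters.

\item[(F2)] \cite[\S2]{Fon}, \cite[\S6.2]{KPX} A $\phigamma$-module $D$ over an affinoid algebra $B$ has Sen polynomials $\Sen_\tau(D)\in B[Y]$. They commute with base change and are multiplicative in exact sequences, and $\Sen_\tau(\rob_B(\eta))=Y-\wt_\tau(\eta)$. Over a field, their roots are the \emph{weights} of $D$. Weights add in tensor products, and $H^0(D/tD)=0$ if no weight is $0$. A semilinear $\mathbb C_p$-representation of $G_K$ with invertible Sen operator has no $H^0$ and no $H^1$.
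\end{itemize}

We call $r$ \emph{regular} if its $\tau$-weights are distinct for each $\tau$.

\section{A criterion in terms of weights}\label{criterion}

Let $\cP$ be the polynomial ring over $L$ in variables $Y_{\tau,i}$, for $\tau\in\Sigma$ and $1\le i\le n$. For $P\in\cP$, we write $P(\delta)$ for its value at $(\wt_\tau(\delta_i))_{\tau,i}$.

\begin{definition}\label{weak}
Let $A\in\cC_L$. An $A$-point $(r_A,\delta_A)$ of $\fX\times\cT^n$ is \emph{weakly trianguline} if $D_\rig(r_A)\invt$ has a triangulation $\cM_{A,\bullet}$ with parameter $\delta_A$, and
\begin{equation}\label{sen}
\Sen_\tau(D_\rig(r_A))=\prod_{i=1}^n\bigl(Y-\wt_\tau(\delta_{A,i})\bigr)\qquad\text{for all }\tau\in\Sigma .
\end{equation}
Let $z$ be a weakly trianguline $L$-point, with triangulation $\cM_\bullet$. A \emph{deformation} of $(z,\cM_\bullet)$ is a triple $(r_A,\delta_A,\cM_{A,\bullet})$ as above that lifts it. We say that $(z,\cM_\bullet)$ has \emph{free weights} if for every nonzero $P\in\cP$ it has a deformation with $P(\delta_A)\neq0$.
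\end{definition}

\begin{lemma}\label{pointwise}
Let $E/L$ be finite, and let $D$ be a $\phigamma$-module of rank $n$ over $\rob_E$. Let $\delta\in\cT^n(E)$, and assume:
\begin{enumerate}
\item for each $\tau$, the $\tau$-weights of $D$ are the $\wt_\tau(\delta_i)$, and the numbers $1,\wt_\tau(\delta_1),\dots,\wt_\tau(\delta_n)$ are linearly independent over $\Q$;
\item for each $i$, there is a nonzero map $\rob_E(\delta_1\cdots\delta_i)\to(\bigwedge^iD)\invt$.
\end{enumerate}
Then $D$ has a triangulation with parameter $\delta$.
\end{lemma}

\begin{proof}
Suppose we have found a saturated $D_{i-1}\subset D$ that is triangulated with parameter $(\delta_1,\dots,\delta_{i-1})$. The $\tau$-weights of $Q=D/D_{i-1}$ are the $\wt_\tau(\delta_j)$ with $j\ge i$. The module $\bigwedge^iD$ has a filtration with graded pieces $\bigwedge^aD_{i-1}\otimes\bigwedge^{i-a}Q$, where $0\le a\le i-1$. The map in (2) induces a nonzero map to one of these pieces, with $t$ inverted. By (F1), this piece has a $\tau$-weight congruent to $\sum_{j\le i}\wt_\tau(\delta_j)$ modulo $\Z$. Its $\tau$-weights are the sums $\sum_{j\in S}\wt_\tau(\delta_j)$, where $S$ has $i$ elements and exactly $a$ of them are less than $i$. So (1) forces $a=i-1$.

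After twisting we have a nonzero map $\rob_E(\delta_i)\to Q\invt$, hence a saturated submodule $\rob_E(\delta_ix^{\mathbf k})\subset Q$. Each $\wt_\tau(\delta_i)+k_\tau$ is a $\tau$-weight of $Q$, so $\mathbf k=0$ by (1). Let $D_i$ be the preimage of this submodule in $D$.
\end{proof}

\begin{lemma}\label{baire}
Given countably many nonzero elements $f_j$ of an affinoid domain $B$ over $L$, some maximal ideal of $B$ contains none of them.
\end{lemma}

\begin{proof}
Choose a Noether normalization $T=L\langle T_1,\dots,T_d\rangle\subset B$. Each $f_j$ divides a nonzero $g_j\in T$, namely the constant term of an integral equation of least degree. The zero set of $g_j$ in $\Of_L^d$ is closed and has empty interior. By Baire's theorem some point of $\Of_L^d$ is a zero of no $g_j$. Take a maximal ideal of $B$ above it.
\end{proof}

We need three results about families.

\begin{itemize}
\item[(F3)] \cite[\S4.4]{KPX} The cohomology of a $\phigamma$-module over an affinoid algebra $B$ is computed, compatibly with affinoid base change, by a complex of finite projective $B$-modules in degrees $0,1,2$.

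\item[(F4)] \cite[Corollary 6.3.10]{KPX} Let $D$ be a $\phigamma$-module over a reduced rigid space $Z$, and let $\delta\in\cT^n(Z)$. Suppose that on a Zariski dense set of points, $D$ is trianguline with parameter $\delta$ and $\delta_i\delta_j^{-1}\in\cT_\regu$ for $i\ne j$. Then there is a proper birational map $Z'\to Z$, with $Z'$ reduced, such that $D_{Z'}\invt$ has a filtration whose graded pieces are, locally on $Z'$, the $\rob_{Z'}(\delta_i)\invt$.

\item[(F5)] \cite[Th\'eor\`eme 2.6]{BHS17} The set $\Ureg$ is Zariski open in $\Xtri$ and is smooth over $\cT^n$. Hence its weight map to the affine space with coordinates $Y_{\tau,i}$ is smooth.
\end{itemize}

\begin{proposition}\label{crit}
Let $z=(r,\delta)$ be any $L$-point of $\fX\times\cT^n$.
\begin{enumerate}
\item If $z$ is weakly trianguline and some $(z,\cM_\bullet)$ has free weights, then $z\in\Xtri$.
\item If $z\in\Xtri$, then the hypothesis of \textup{(1)} holds over a finite extension of $L$.
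\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Max(B)$ be an affinoid neighborhood of $z$ in $\fX\times\cT^n$, with universal objects $D_B$ and $\delta_B$. Put
\[
\cE_i=\bigl(\textstyle\bigwedge^iD_B\bigr)\bigl((\delta_{B,1}\cdots\delta_{B,i})^{-1}\bigr).
\]
Choose an integer $c$ such that no weight of any of the fibers $\cE_{i,z}$ is an integer greater than $c$. By (F3), after shrinking the neighborhood there are matrices $d_i:B^{a_i}\to B^{b_i}$ whose kernels compute $H^0(t^{-c}\cE_i)$ after every affinoid base change. Let $J\subset B$ be the ideal generated by the $a_i\times a_i$ minors of all the $d_i$, and by the coefficients of the polynomials $\Sen_\tau(D_B)-\prod_i(Y-\wt_\tau(\delta_{B,i}))$.

We claim that the map $B\to A$ defined by a deformation of $(z,\cM_\bullet)$ kills $J$. It kills the coefficients by \eqref{sen}. The line $\bigwedge^i\cM_{A,i}$ gives an element $v\in H^0(\cE_{i,A}\invt)$ whose annihilator in $A$ is zero. For $j>c$, the $\rob_L$-module $t^{-j}\cE_{i,A}$ has no weight equal to $0$, so $H^0(t^{-j}\cE_{i,A}/t^{1-j}\cE_{i,A})=0$ by (F2). Hence $v\in H^0(t^{-c}\cE_{i,A})=\ker(d_i\otimes A)$. By Cramer's rule every $a_i\times a_i$ minor of $d_i$ kills $v$, and so is zero in $A$. This proves the claim.

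All these maps $B\to A$ therefore factor through the local ring $(B/J)_{\fm_z}$. Since the weights are free, $\cP\to(B/J)_{\fm_z}$ is injective. A multiplicative set not containing $0$ is disjoint from some prime ideal. So there is a prime $\fp$ with $J\subset\fp\subset\fm_z$ such that $\cP\to B/\fp$ is injective.

Let $f\in B$ vanish on $\Xtri\cap\Max(B)$, and suppose that $f\notin\fp$. Lemma \ref{baire} gives a point $y$ of $\Max(B/\fp)$ at which neither $f$ nor any nonzero element of $\Q[Y_{\tau,i}]$ vanishes. Since $J$ vanishes at $y$, the Sen polynomials at $y$ satisfy \eqref{sen}, and each $d_i(y)$ has a nonzero kernel. Thus Lemma \ref{pointwise} applies at $y$. The characters $\delta_{y,i}\delta_{y,j}^{-1}$ with $i\ne j$ have non-integral weights, so $y\in\Ureg$. This contradicts $f(y)\ne0$. Hence every such $f$ lies in $\fp\subset\fm_z$, which means that $z\in\Xtri$.

(2) The identity \eqref{sen} holds on $\Ureg$, hence on the reduced space $\Xtri$. Let $Z'\to\Xtri$ be given by (F4). It is surjective, so we can choose $z'\in Z'$ above $z$, say with residue field $L'$. The filtration in (F4) has locally free graded pieces, so it specializes to each of the rings $A_k=\Of_{Z',z'}/\fm_{z'}^k$ of $\cC_{L'}$. For $k=1$ we see that $z$ is weakly trianguline over $L'$, with some triangulation $\cM_\bullet$. For general $k$ we get deformations of $(z,\cM_\bullet)$.

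Let $P\in\cP$ be nonzero. Every neighborhood of $z'$ contains a nonempty open set that maps isomorphically onto an open subset of $\Ureg$. By (F5), the function defined by $P$ does not vanish identically there. So it is nonzero in $\Of_{Z',z'}$, and by Krull's intersection theorem it is nonzero in some $A_k$. The same then holds for a nonzero polynomial over $L'$, since it divides a nonzero polynomial over $L$.
\end{proof}

\section{The Weights of Two Formal Deformation Problems}\label{deformations}

In this section $z=(r,\delta)$ is a weakly trianguline $L$-point with $r$ regular. We put $D=D_\rig(r)$ and $\cM=D\invt$, and fix a triangulation $\cM_\bullet$ of $\cM$ with parameter $\delta$.

\subsection{$B_\dR$-Representations of Arbitrary Weights}

Berger attaches to a $\phigamma$-module $D'$ a $B_\dR^+$-representation $W^+(D')$ of $G_K$ with the same Sen polynomials. The $B_\dR$-representation $W^+(D')\invt$ depends only on $D'\invt$, and we denote it by $W(D'\invt)$. Both functors are exact and respect tensor products; see also \cite[\S3.3]{BHS}. We use the following.

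\begin{itemize}
\item[(F6)] \cite[Th\'eor\`eme 2.2.7]{Berger} The functor $D'\mapsto(D'\invt,W^+(D'))$ is an equivalence onto the category of pairs $(\cM',W^+)$, where $W^+$ is a $G_K$-stable $B_\dR^+$-lattice in $W(\cM')$. Exactness can be tested on the two members of the pair.

\item[(F7)] \cite[Theorems 1.1 and 2.21]{Nak} There is a natural exact sequence
\[
H^1(D'\invt)\oplus H^1(G_K,W^+(D'))\to H^1(G_K,W(D'\invt))\to H^2(D').
\]

\item[(F8)] \cite[\S3.6]{BHS} Every deformation of $D_\rig(r)$ to $A\in\cC_L$ comes from a deformation of $r$. (Extensions of \'etale modules are \'etale.)

\item[(F9)] \cite[\S3]{Fon}, see \cite[3.1.1, 3.1.2, 3.2.1]{BHS}. Let $V$ be a finite-dimensional $K$-vector space with a nilpotent operator $N$. Let $g\in G_K$ act on $V\otimes_KB_\dR$ by $\exp(\log\epsilon(g)\,N)\otimes g$. This is an equivalence onto the $B_\dR$-representations having a stable lattice with integral weights, and $D_\pdr$ is a quasi-inverse. Stable lattices correspond bijectively to finite decreasing $N$-stable filtrations of $V$, by $\Fil\mapsto\sum_j\Fil^jV\otimes t^{-j}B_\dR^+$.
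\end{itemize}

For each $\tau$, partition $\{1,\dots,n\}$ according to the class of $\wt_\tau(\delta_i)$ modulo $\Z$. Let $\alpha$ run over the pairs $(\tau,S_\alpha)$ with $S_\alpha$ a part of the partition for $\tau$. For each $\alpha$ choose some $i\in S_\alpha$. Put $\lambda_\alpha=\wt_\tau(\delta_i)$, and let $U_\alpha$ be the $\tau$-component of $W^+(\rob_L(\delta_i))$. It is free of rank one over $B_\dR^+\otimes_{K,\tau}L$ and has weight $\lambda_\alpha$. We say that a $B^+_\dR\otimes_{\Q_p}L$-representation $W^+$ is \emph{of type $\delta$} if each of its $\tau$-weights is congruent modulo $\Z$ to some $\wt_\tau(\delta_i)$. We then say the same of $W^+\invt$.

Let $V=\bigoplus_\alpha V_\alpha$ be a finite-dimensional graded $L$-vector space, with a graded nilpotent operator $N$ and a graded $N$-stable filtration $\Fil$. Set
\[
\bW(V)=\bigoplus_\alpha V_\alpha\otimes_LU_\alpha\invt,\qquad
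\bW^+(V,\Fil)=\bigoplus_\alpha\sum_j\Fil^jV_\alpha\otimes_Lt^{-j}U_\alpha,
\]
with $g\in G_K$ acting by $\exp(\log\epsilon(g)\,N)\otimes g$.

\begin{lemma}\label{dictionary}
The functor $\bW$ is an exact equivalence from pairs $(V,N)$ to $B_\dR\otimes_{\Q_p}L$-representations of type $\delta$. The map $\Fil\mapsto\bW^+(V,\Fil)$ is a bijection onto the stable lattices of type $\delta$ in $\bW(V)$.
\end{lemma}

\begin{proof}
We work with one $\tau$ at a time. Let $W^+$ be of type $\delta$. Grouping the eigenvalues of the Sen operator modulo $\Z$ gives a $G_K$-stable decomposition $W^+/t=\bigoplus_\alpha\overline W_\alpha$. For every $k\in\Z$, the Sen operator is invertible on
\[
C_k=\bigoplus_{\alpha\neq\beta}\Hom_{\mathbb C_p\otimes_{K,\tau}L}(\overline W_\alpha,\overline W_\beta)(k),
\]
so $C_k$ has no $H^0$ and no $H^1$. Suppose that the decomposition has been lifted to a stable decomposition of $W^+/t^k$. Its lifts to a decomposition of the module $W^+/t^{k+1}$ form a $G_K$-equivariant torsor under $C_k$, so exactly one of them is stable. In the limit we get $W^+=\bigoplus_\alpha W_\alpha^+$. Since no $C_k$ has invariants, there are no nonzero maps $W^+_\alpha\invt\to W^+_\beta\invt$ for $\alpha\ne\beta$. Each $W_\alpha^+\otimes U_\alpha^{-1}$ has integral weights, so the lemma follows from (F9). The action of $L$ is carried along by functoriality.
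\end{proof}

Directly from the definition, $\bW^+(V,\Fil)/t$ is the direct sum of the modules $\gr^jV_\alpha\otimes_L(t^{-j}U_\alpha/t^{1-j}U_\alpha)$. On such a summand, the Sen operator is
\begin{equation}\label{senop}
N+\lambda_\alpha-j .
\end{equation}
An action of $A\in\cC_L$ on $\bW^+(V,\Fil)$ is the same as an action on $(V,N,\Fil)$. If $\bW^+(V,\Fil)$ is free over $B_\dR^+\otimes_{\Q_p}A$, the decomposition shows that each $\gr^jV_\alpha$ is flat, hence free, over $A$. Conversely, if the $\gr^jV_\alpha$ are free, then the filtration splits over $A$. In that case each $\tau$-component of $\bW^+(V,\Fil)$ is free, and its formation commutes with reduction modulo $\fm$.

In particular, let $\delta_{A,i}$ lift $\delta_i$, and let $(V,N)$ correspond to $W(\rob_A(\delta_{A,i})\invt)$. By \eqref{senop}, $V_\alpha=0$ if $i\notin S_\alpha$, while
\begin{equation}\label{rankone}
V_\alpha\cong A\quad\text{and}\quad N|_{V_\alpha}=\wt_\tau(\delta_{A,i})-\wt_\tau(\delta_i)\qquad\text{if }i\in S_\alpha .
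\end{equation}

\subsection{Pairs of Flags}\label{flags}

Number the $\tau$-weights $h_{\tau,i}$ of $r$ so that $(h_{\tau,i})_{i\in S_\alpha}$ is the increasing rearrangement of $(\wt_\tau(\delta_i))_{i\in S_\alpha}$. Let $\cS=\prod_\alpha\mathrm{Aut}(S_\alpha)$, and write its elements as tuples $(w_\tau)$ of permutations of $\{1,\dots,n\}$. The \emph{permutation associated with $z$} is the unique $w\in\cS$ with
\[
\wt_\tau(\delta_i)=h_{\tau,w_\tau(i)}\qquad\text{for all }\tau,i .
\]

From now on, let $(V,N,\Fil)$ correspond to $W^+(D)$. Thus $V_\alpha$ is $D_\pdr$ of the $\tau$-component of $W(\cM)$, twisted by $U_\alpha^{-1}$. It carries two $N$-stable complete flags, with steps indexed by $i\in S_\alpha$. The first flag $F$ corresponds to the $W(\cM_i)$, and is complete by \eqref{rankone}. The second flag $F'$ has steps $\Fil^{\lambda_\alpha-h_{\tau,i}}V_\alpha$, and is complete by \eqref{senop} and regularity.

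Let $X$ be the product over $\alpha$ of the schemes classifying an endomorphism of $V_\alpha$ together with two complete flags stable under it. The \emph{point associated with $(r,\cM_\bullet)$} is $x=(N,F,F')\in X(L)$. By Lemma \ref{dictionary}, replacing $U_\alpha$ by another rank one representation with weight in $\lambda_\alpha+\Z$ only shifts $\Fil$. So $x$ is the point defined in \cite[\S3.3]{Qian}.

Let $\mu_{\tau,i}$ and $\nu_{\tau,i}$ be the functions on $X$ giving the eigenvalue on the graded piece of index $i$ of the first and second flag respectively. Define a closed subscheme of $X$ and a function on $X$ by
\[
Z_w=\{\mu_{\tau,i}=\nu_{\tau,w_\tau(i)}\text{ for all }\tau,i\},\qquad
\Delta=\prod_\alpha\ \prod_{i\neq j\in S_\alpha}(\mu_{\tau,i}-\mu_{\tau,j}).
\]
Where $\Delta\neq0$, the two flags are two orderings of the eigenlines, and $Z_w$ is the locus where they have relative position $w$. (This fixes our labelling of relative positions. Listing the weights in another order renumbers the steps of $F'$ and the labels together.)

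The locus in $X$ of relative position $w$ is a vector bundle over an orbit of pairs of flags, so it is irreducible. Its reduced closure is by definition $X_w$ \cite[\S2.2]{BHS}. It contains all endomorphisms that are diagonal in a basis adapted to both flags. Hence the map $\mu=(\mu_{\tau,i})$ from $X_w$ to affine space is dominant, and $X_w$ is the closure of $Z_w\cap\{\Delta\ne0\}$. We put $\cS(x)=\{w'\in\cS:x\in X_{w'}\}$.

\begin{lemma}\label{critX}
We have $x\in X_w$ if and only if, for every nonzero $P\in\cP$, there are $A\in\cC_L$ and a lift $x_A\in Z_w(A)$ of $x$ with $P(\mu(x_A))\neq0$.
\end{lemma}

\begin{proof}
Suppose that $x\in X_w$. The scheme $X_w\subset Z_w$ is integral and $\mu$ is dominant on it, so $P(\mu)$ is nonzero in $\Of_{X_w,x}$. It is then nonzero in some Artinian quotient of this ring.

Suppose that $x\notin X_w$. If $x\notin Z_w$, there are no lifts at all. Otherwise $\Delta$ vanishes at every point of the neighborhood $Z_w\setminus X_w$ of $x$ in $Z_w$. So some power of $\Delta$ is zero in $\Of_{Z_w,x}$. This power is a nonzero polynomial in $\mu$ that vanishes on all lifts.
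\end{proof}

\subsection{A Lifting Property}\label{lifting}

\begin{lemma}\label{surj}
Let $\cE$ be a $\phigamma$-module over $\rob_L\invt$ that is a successive extension of modules $\rob_L(\eta)\invt$ with $\epsilon\eta^{-1}$ not algebraic. Then $H^2(\cE)=0$, and $H^1(\cE)\to H^1(G_K,W(\cE))$ is surjective.
\end{lemma}

\begin{proof}
Write $\cE=D'\invt$. By (F1) and d\'evissage, $H^2(t^kD')=0$ for all $k\in\Z$. Hence $H^2(\cE)=0$. For large $k$, no weight of $t^kD'$ is an integer $\le0$. Then $H^1(G_K,W^+(t^kD'))=0$ by (F2) and $t$-adic completeness. Apply (F7) to $t^kD'$.
\end{proof}

\begin{proposition}\label{compare}
Let $A\in\cC_L$, and let $m=(m_{\tau,i})$ be a tuple of elements of $\fm$. Consider the statements:
\begin{enumerate}
\item[(a)] $(z,\cM_\bullet)$ has a deformation to $A$ with $\wt_\tau(\delta_{A,i})=\wt_\tau(\delta_i)+m_{\tau,i}$;
\item[(b)] $x$ has a lift $x_A\in Z_w(A)$ with $\mu(x_A)=m$.
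\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. If \eqref{gen} holds, then \textup{(b)} implies \textup{(a)}.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Put $D_A=D_\rig(r_A)$, and apply Lemma \ref{dictionary} to $W^+(D_A)$ and to the $W(\cM_{A,i})$. We get a graded free $A$-module $V_A$ with an operator and two stable flags, lifting $(V,N,F,F')$. Any graded isomorphism $V_A\cong V\otimes_LA$ lifting the identity turns this into a lift $x_A\in X(A)$ of $x$. By \eqref{rankone} we have $\mu(x_A)=m$. By \eqref{senop},
\[
\Sen_\tau(D_A)=\prod_i\bigl(Y-h_{\tau,i}-\nu_{\tau,i}(x_A)\bigr).
\]
So condition \eqref{sen} reads
\begin{equation}\label{match}
\prod_i\bigl(Y-h_{\tau,i}-\nu_{\tau,i}(x_A)\bigr)=\prod_i\bigl(Y-h_{\tau,w_\tau(i)}-\mu_{\tau,i}(x_A)\bigr).
\end{equation}
For fixed $\tau$ the $h_{\tau,i}$ are distinct, and simple roots lift uniquely to $A$. Thus \eqref{match} holds for all $\tau$ if and only if $x_A\in Z_w(A)$.

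(b)$\Rightarrow$(a). Write $x_A=(N_A,F_A,F_A')$ on $V_A=V\otimes_LA$. The operator $N_A$ is nilpotent because $N$ is. Let $W_{A,i}\subset\bW(V_A)$ correspond to the steps of $F_A$ of index at most $i$, so that $W_{A,i}$ lifts $W(\cM_i)$. Fix a branch of $\log$ on $K^\times$, and set
\[
\delta_{A,i}(a)=\delta_i(a)\exp\Bigl(\sum_\tau m_{\tau,i}\,\tau(\log a)\Bigr).
\]
These characters have the weights required in (a).

\emph{Lifting the triangulation.} We construct inductively a lift $\cM_{A,i}$ of $\cM_i$, as an extension of $\rob_A(\delta_{A,i})\invt$ by $\cM_{A,i-1}$, together with an isomorphism $W(\cM_{A,i})\cong W_{A,i}$ lifting the identity of $W(\cM_i)$. Assume this done for $i-1$. By \eqref{rankone}, the representations $W_{A,i}/W_{A,i-1}$ and $W(\rob_A(\delta_{A,i})\invt)$ have the same linear data. Lifting bases, we identify them compatibly with the given identification modulo $\fm$.

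Put $\cE=\cM_{A,i-1}(\delta_{A,i}^{-1})$. Then $\fm\cE$ is a successive extension of modules $\rob_L(\delta_j\delta_i^{-1})\invt$ with $j<i$. By \eqref{gen}, Lemma \ref{surj} applies to it. As $H^2(\fm\cE)=0$, the class of $\cM_i$ in $H^1(\cE/\fm\cE)$ lifts to $H^1(\cE)$. This gives a first choice of $\cM_{A,i}$.

After twisting by $\delta_{A,i}^{-1}$, both $W(\cM_{A,i})$ and $W_{A,i}$ are extensions of $B_\dR\otimes_{\Q_p}A$ by $W(\cE)$, and they are identified modulo $\fm$. Choose in each a preimage of $1$, so that the two choices agree modulo $\fm$. The two resulting cocycles differ by a cocycle with values in $W(\fm\cE)$. By Lemma \ref{surj}, its class comes from $H^1(\fm\cE)$. Changing $\cM_{A,i}$ by Baer sum with a class in $H^1(\fm\cE)$ does not change its reduction. So we may assume that the difference is the coboundary of an element of $W(\fm\cE)$. Correcting one preimage of $1$ by this element gives the required isomorphism.

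\emph{Choosing the lattice.} Let $\cM_A=\cM_{A,n}$. Let $\Fil_A$ be the filtration of $V_A$ with the steps of $F'_A$ and the jumps of $\Fil$. By (F6) there is a $\phigamma$-module $D_A$ with an action of $A$ such that
\[
D_A\invt=\cM_A,\qquad W^+(D_A)=\bW^+(V_A,\Fil_A).
\]
The sequence $\fm\otimes_LD_A\to D_A\to D\to0$ is exact, because it is exact after inverting $t$ and after applying $W^+$. So any lift of a basis of $D$ generates $D_A$ over $\rob_A$. It is a basis, since it also generates the free $\rob_A\invt$-module $\cM_A$ of rank $n$. Thus $D_A$ is a deformation of $D$, and by (F8) it equals $D_\rig(r_A)$ for a deformation $r_A$ of $r$. Finally, $x_A\in Z_w(A)$ gives \eqref{match}, which is \eqref{sen}.
\end{proof}

\section{The proof}\label{laproof}

The objects $\cS$, $h_{\tau,i}$ and $x$ of \S\ref{flags} depend only on $r$ and $\cM_\bullet$. In particular they are attached to any triangulation of $D_\rig(r)$, by inverting $t$.

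\begin{theorem}\label{main}
Let $z=(r,\delta)\in\fX(L)\times\cT^n(L)$, with $r$ regular. Consider the conditions:
\begin{enumerate}
\item $z\in\Xtri(L)$.
\item $z$ is weakly trianguline, and for some triangulation $\cM_\bullet$ with parameter $\delta$, the associated permutation $w$ and point $x$ satisfy $w\in\cS(x)$.
\item $D_\rig(r)$ has a triangulation, with parameter $\delta'$ and associated point $x$, such that for some $w\in\cS(x)$
\[
\delta_i=\delta_i'\prod_{\tau\in\Sigma}x_\tau^{\,h_{\tau,w_\tau(i)}-\wt_\tau(\delta_i')}\qquad(1\le i\le n).
\]
\end{enumerate}
Conditions \textup{(2)} and \textup{(3)} are equivalent. If \eqref{gen} holds, they imply \textup{(1)}. Conversely, \textup{(1)} implies them over a finite extension of $L$, and over $L$ itself if no $\delta_i\delta_j^{-1}$ with $i\neq j$ is algebraic. In particular, all three are equivalent when $\delta\in\cT_1^n(L)$.
\end{theorem}

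\begin{proof}
$(2)\Leftrightarrow(3)$. By (F1), triangulations of $D_\rig(r)\invt$ with parameter $\delta$ correspond to triangulations of $D_\rig(r)$ with a parameter $\delta'$ such that all $\delta_i/\delta_i'$ are algebraic. An algebraic character is determined by its weights. So the formula in (3) says exactly that $\delta_i/\delta'_i$ is algebraic and that $\wt_\tau(\delta_i)=h_{\tau,w_\tau(i)}$.

$(2)\Rightarrow(1)$. Translation by $(\wt_\tau(\delta_i))_{\tau,i}$ is an automorphism of $\cP$. Hence Lemma \ref{critX} and the implication (b)$\Rightarrow$(a) of Proposition \ref{compare} show that $(z,\cM_\bullet)$ has free weights. By Proposition \ref{crit}(1), $z\in\Xtri$.

$(1)\Rightarrow(2)$. By Proposition \ref{crit}(2), some $(z,\cM_\bullet)$ has free weights over a finite extension $L'$. The implication (a)$\Rightarrow$(b) of Proposition \ref{compare} and Lemma \ref{critX} give $x\in X_w$.

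Suppose finally that no $\delta_i\delta_j^{-1}$ with $i\ne j$ is algebraic. By (F1), the inclusion of $\cM_1$ spans $H^0(\cM(\delta_1^{-1}))\otimes_LL'$, where $\cM=D_\rig(r)\invt$. So $\cM_1$ is defined over $L$. Repeating the argument with $\cM/\cM_1$, we see that $\cM_\bullet$ is defined over $L$.
\end{proof}

\begin{remark}
Condition (2) of \cite[Theorem 4.13]{Qian} says ``$z\in M_c(L)$ for some $c$'' where we say ``weakly trianguline''. Our notion is the description of $M_c$ given in the introduction of that paper. We compare it with the formal definition \cite[Definition 2.14]{Qian}, for $r$ regular and $\delta\in\cT_1^n(L)$.

Put $D=D_\rig(r)$ and $\eta_i=\delta_i\cdots\delta_n$, and let $t_\tau$ be the factor of $t$ at $\tau$. The definition asks that the spaces
\[
\Hom\bigl(\textstyle\bigwedge^{n-i+1}D,\,t^{-c}\rob_L(\eta_i)\bigr),\qquad
\Hom\bigl((\textstyle\bigwedge^{n-i+1}D)/t_\tau,\,\rob_L(\eta_i)/t_\tau\bigr)
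\]
be lines, spanned by the Pl\"ucker maps of complete flags on $D\invt$ and on $D/t_\tau$ respectively. Such flags have graded pieces $\rob_L(\delta_i)\invt$ and $\rob_L(\delta_i)/t_\tau$. So every point of $M_c(L)$ is weakly trianguline.

Conversely, let $z$ be weakly trianguline. For large $c$, the first space contains the Pl\"ucker map of $\cM_{i-1}$. It is a line by (F1) and d\'evissage, since $\delta\in\cT_1^n(L)$. By regularity, the Sen operator splits $D/t_\tau$ as $\bigoplus_i\rob_L(\delta_i)/t_\tau$, which gives the second flag. The dimension of the second space is then the number of subsets $S$ of size $n-i+1$ with $\sum_{j\in S}\wt_\tau(\delta_j)=\wt_\tau(\eta_i)$. If all these numbers are $1$, then $z\in M_c(L)$ for large $c$, and the two versions of (2) agree literally.

Otherwise one must drop the requirement that the second space be a line, since it excludes points of $\Ureg$. An example is a generic sum of four characters of $G_{\Q_p}$ with weights $1,2,0,3$, taking $i=3$. Once this requirement is dropped, the argument above shows that the two versions of (2) always agree. Conditions (1) and (3) are unaffected.
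\end{remark}

\end{document}
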